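\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand*\PA{\mathrm{PA}}
\newcommand*\HH{\mathsf H}
\newcommand*\HR{\mathsf H_{\mathrm{rep}}}
\newcommand*\HD{\mathsf H_{\mathrm{deep}}}
\newcommand*\num[1]{\overline{#1}}
\newcommand*\code[1]{\ulcorner #1\urcorner}
\newcommand*\pair[1]{\langle #1\rangle}
\newcommand*\asg{\mathrm{asg}}
\newcommand*\val{\mathrm{val}}
\newcommand*\Sat{\mathrm{Sat}}
\newcommand*\Rec{\mathrm{Rec}}
\newcommand*\Prov{\mathrm{Pr}}
\newcommand*\Link{\mathrm{Link}}
\newcommand*\Imp{\Rightarrow}
\newcommand*\Iff{\Leftrightarrow}

\begin{document}

\title{With Deep Replacement, Every Theorem of Peano Arithmetic Has a Proof with Linearly Many Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The instances of a parameterized statement often have proofs of one common shape.
Kreisel conjectured that in Peano arithmetic this happens only when the general statement is provable.
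We show that the opposite extreme holds once rules may act inside formulae.
Add to the usual Hilbert calculus the admissible rule that replaces a subformula by a provably equivalent one.
Then \emph{every} theorem with $N$ symbols has a proof with $O(N)$ lines, even if each numeral is counted as one symbol.
This bound is optimal.
It follows that the provable instances of any formula have proofs with a bounded number of lines,
and that for some fixed $k$ the consistency of $k$-line proofs is equivalent to the consistency of arithmetic.
Kreisel's conjecture already fails when rewriting is confined to a single positive position, as in deep inference.
\end{abstract}

\section{Introduction}

A statement that depends on a number $n$ is often proved by an argument whose shape does not depend on $n$.
Write $s$ for the successor and $\num n$ for the numeral $s^n0$, and take the identity
\[\forall x\ \ s^nx=\num n+x.\]
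One induction on $x$ proves it. The terms grow with $n$, but the number of lines stays the same.
It is tempting to think that such a uniform family always comes from a single proof covering all values of $n$.

This idea underlies the work of Aravantinos, Caferra and Peltier on iterated schemata \cite{ACP10,ACP11}.
Their procedures unfold a parameterized formula until it repeats up to a shift of the parameter,
and turn the repetition into a proof by induction.
To treat nested iterations, the procedure of \cite{ACP10} rewrites subformulae at arbitrary depth.

In proof theory the same idea is known as \emph{Kreisel's conjecture} \cite{Fri75}:
if Peano arithmetic ($\PA$) proves every $A(\num n)$ in at most $k$ lines, then it proves $\forall xA(x)$.
Parikh \cite{Par73} proved it when addition and multiplication are relation symbols.
Hrube\v s \cite{Hru07} refuted it when a symbol for subtraction is added.
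These results concern \emph{shallow} calculi, whose rules inspect only the outermost connectives of a formula.
In such calculi a bound on the number of lines gives a bound on the logical complexity needed in the proof.
A uniform family is therefore confined to a fixed fragment of $\PA$, whether or not the conjecture holds.

We determine what happens when deep rules are allowed.
The language and the axioms of $\PA$ are the usual ones. We add the textbook rule of \emph{replacement},
\[\frac{A\Iff B}{K[A]\Iff K[B]},\]
where $K$ is any context. It yields no new theorem.
Our main result, Theorem~\ref{thm:main}, is that every theorem $\phi$ then has a proof with $O(\|\phi\|)$ lines.
Here $\|\phi\|$ is the length of $\phi$, with each numeral counted as one symbol.
The bound does not depend on how hard $\phi$ is, nor on how much induction it needs.
All the difficulty moves into the size of the formulae.

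So Kreisel's conjecture fails in this calculus for \emph{every} formula for which it could fail.
The unbounded speed-up on the instances of a formula, which is the form in which Parikh and Buss \cite{Par73,Bus94} proved G\"odel's speed-up theorem \cite{God36}, disappears too.
We also refute the conjecture for a rule that rewrites one positive occurrence at a time.
We do not settle the conjecture for shallow calculi in the usual language.

The proofs rest on one observation.
A context nested $n+1$ times is obtained from the same context nested $n$ times by adding a layer, either on the outside or on the inside.
A deep rule can delete the innermost layer in one step.
The result is a formula that provably satisfies a recursion equation, at a cost independent of $n$.

Section~\ref{sec:calculi} defines the calculi.
Section~\ref{sec:looping} develops the observation above.
Section~\ref{sec:reflection} uses it to prove reflection principles in a bounded number of lines.
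Section~\ref{sec:linear} proves the linear bound, its optimality and two extensions.
Section~\ref{sec:conclusion} discusses related work.

\section{Arithmetic with Deep Rules}
\label{sec:calculi}

Terms are built from variables with $0,s,+,\times$, and formulae from equations with $\neg,\Imp,\forall$.
We abbreviate $\neg A\Imp B$ by $A\vee B$, $\neg(A\Imp\neg B)$ by $A\wedge B$, and $0=s0$ by $\bot$.
The symbols $\exists$, $\Iff$ and $<$ are the usual abbreviations.
The \emph{height} of a formula is the nesting depth of its logical symbols, so equations have height $0$.
The \emph{size} $\|A\|$ is the number of symbols of $A$, where each variable and each maximal numeral counts as one.
In $A[t/x]$ the term $t$ is assumed free for $x$.

\begin{definition}[The shallow calculus]
The rules of $\HH$ are modus ponens and generalization. Its axioms are the following, for any choice of variables:
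\begin{itemize}
\item the instances of a finite complete set of propositional schemes;
\item $\forall xA\Imp A[t/x]$, and $\forall x(A\Imp B)\Imp(A\Imp\forall xB)$ with $x$ not free in $A$;
\item $x=x$, and the equality scheme $x=y\Imp(A[x/z]\Imp A[y/z])$;
\item the six usual axioms for $s,+,\times$;
\item the induction scheme $A[0/x]\wedge\forall x(A\Imp A[sx/x])\Imp\forall xA$.
\end{itemize}
A proof is a sequence of formulae, called its \emph{lines}. Its height is the largest height of a line.
\end{definition}

A \emph{context} $K$ is a formula that may contain a special atom $\Box$, the \emph{hole}.
We write $K[A]$ for the result of putting $A$ in every hole. Free variables of $A$ may become bound.
A hole is \emph{positive} iff it lies under an even number of negations and left-hand sides of implications.

\begin{definition}[Deep calculi]
\begin{itemize}
\item $\HR$ extends $\HH$ by the rule: from $A\Iff B$ infer $K[A]\Iff K[B]$, for any context $K$.
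\item $\HD$ extends $\HH$ by the rule: from $A\Imp B$ infer $K[A]\Imp K[B]$, for any context $K$ with exactly one hole, which is positive.
\end{itemize}
\end{definition}

The first rule is the equivalence theorem of \cite{Sho67}, taken as primitive.
The second is the principle behind deep inference \cite{Bru06}.
Both are admissible in $\HH$, by induction on $K$.
Hence the three calculi have the same theorems, those of $\PA$.

\begin{definition}[Uniform provability]
A family of formulae is \emph{uniformly provable} in a calculus iff there is $k$ such that each member has a proof with at most $k$ lines.
\end{definition}

Each of the following steps costs a constant number of lines in $\HH$, whatever the formulae and terms involved:
\begin{itemize}
\item applying a fixed propositional inference;
\item instantiating a fixed number of universal quantifiers;
\item passing from $A\Iff B$ to $\forall xA\Iff\forall xB$;
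\item proving $\forall xA\Iff\forall yA[y/x]$ for a fresh variable $y$;
\item passing from $t=t'$ to $A[t/x]\Iff A[t'/x]$.
\end{itemize}
We use these steps without comment.

The next lemma lets us reason once about an unspecified formula.
Let $P$ be a new predicate symbol, and let $\PA(P)$ be $\HH$ with all its schemes extended to formulae containing $P$.
Let $R$ be an arithmetic formula whose free variables are among $\vec u$, a tuple of the same arity as $P$.
We write $\Theta^R$ for the result of replacing each atom $P(\vec t)$ of $\Theta$ by $R[\vec t/\vec u]$.
This is defined when each such $\vec t$ is free for $\vec u$ in $R$.

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $\Theta$ be a sentence provable in $\PA(P)$.
The sentences $\Theta^R$, for all $R$ for which they are defined, are uniformly provable in $\HH$.
\end{lemma}
\begin{proof}
Fix a proof of $\Theta$. Rename all its variables to variables that do not occur in $\Theta$, $R$ or $\vec u$.
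This gives a proof of a variant $\Theta_1$ of $\Theta$.
Replace every line $A$ by $A^R$.
This operation commutes with the substitutions made in the axioms and preserves their side conditions.
So it gives an $\HH$-proof of $\Theta_1^R$ with the same number of lines.

The sentences $\Theta_1^R$ and $\Theta^R$ differ only in the names of the variables bound by the quantifiers of $\Theta$.
Their equivalence is proved by induction on $\Theta$, with a constant number of lines for each logical symbol of $\Theta$.
\qed
\end{proof}

\begin{lemma}[Sums, see \cite{Ric74,Yuk84}]
\label{lem:sum}
The sentences $\forall x\ s^nx=\num n+x$ are uniformly provable in $\HH$.
Hence so are the equations $\num n+\num m=\num{n+m}$.
\end{lemma}
\begin{proof}
Use induction on $x$. The base case is $\num n=\num n+0$.
From $s^nx=\num n+x$ we get $s(s^nx)=s(\num n+x)=\num n+sx$.
This is the induction step, because $s(s^nx)$ and $s^n(sx)$ are the same term.
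For the second claim, instantiate $x$ by $\num m$.
\qed
\end{proof}

\section{Looping Formulae}
\label{sec:looping}

A substitution $\sigma$ is \emph{safe} for a context $K$ iff $K$ binds none of the variables that $\sigma$ replaces or introduces.
In that case $K[A]\sigma=(K\sigma)[A\sigma]$.

\begin{definition}[Nested iteration]
\label{def:iteration}
Let $\sigma$ be safe for $K$. We define contexts $K_j$ and formulae $R_j$ by
\[K_0=\Box,\qquad K_{j+1}=K[K_j\sigma],\qquad R_j=K_j[\bot].\]
Thus $R_0=\bot$ and $R_{j+1}=K[R_j\sigma]$.
\end{definition}

\begin{example}
If $K=A(x)\vee\Box$ and $\sigma=[sx/x]$, then $R_n$ is the iterated disjunction
$A(x)\vee(A(sx)\vee\dots\vee(A(s^{n-1}x)\vee\bot))$.
In our applications $K$ contains quantifiers, so the quantifier depth of $R_n$ grows with $n$.
The set of variables occurring in $R_n$ stays finite and fixed.
\end{example}

\begin{lemma}[Looping]
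\label{lem:loop}
Let $\sigma$ and $\tau$ be safe for $K$. From $\neg R_1\sigma^n\tau$ one derives
\[R_n\tau\ \Iff\ K[R_n\sigma]\tau\]
in $\HR$, with a number of lines bounded by an absolute constant.
The same holds in $\HD$ if $K$ has exactly one hole, which is positive.
\end{lemma}
\begin{proof}
We have $K_{j+1}=K_j[K\sigma^j]$ for all $j$. This is clear for $j=0$, and if it holds for $j$ then
\[K_{j+2}=K[K_{j+1}\sigma]=K\big[(K_j\sigma)[K\sigma^{j+1}]\big]=K_{j+1}[K\sigma^{j+1}].\]
Consequently
\[R_n\tau=(K_n\tau)[\bot],\qquad K[R_n\sigma]\tau=R_{n+1}\tau=(K_n\tau)[R_1\sigma^n\tau].\]
The hypothesis gives $\bot\Iff R_1\sigma^n\tau$, and one replacement in the context $K_n\tau$ concludes.
If $K$ has a single hole and it is positive, then the same is true of $K_n\tau$.
We can then apply the rule of $\HD$ once in each direction.
\qed
\end{proof}

\subsection{Recursions of Numeral Length}

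An \emph{operator} is a formula $C(Q;\vec u)$ with free variables among $\vec u$, which may contain a predicate symbol $Q$ of the same arity as $\vec u$.
The following formula says that $P$ lists $z$ iterates of $C$, the last one first:
\[\Rec_C(z):\qquad\forall x\forall\vec u\ \Big(P(x,\vec u)\ \Iff\ x<z\wedge C\big(P(sx,\cdot);\vec u\big)\Big).\]

\begin{lemma}
\label{lem:rec}
For every operator $C$ there are arithmetic formulae $F_n(x,\vec u)$, all using the same finite set of variables,
such that the sentences $\Rec_C(\num n)^{F_n}$ are uniformly provable in both $\HR$ and $\HD$.
\end{lemma}
Here and later, the formulae into which $F_n$ is substituted are written with variables outside this finite set.

\begin{proof}
We first reduce to one positive occurrence of the predicate.
Say that $Q'$ \emph{represents} $Q$ iff $\forall\vec v\forall c\,\big(Q'(\vec v,c)\Iff(Q(\vec v)\Iff c=0)\big)$.
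Let $b$ be a new variable, and put $C(Q;\vec u)\Iff b=0$ in prenex form:
\[\mathsf Q\vec y\ \ \theta\big(Q(\vec t_1),\dots,Q(\vec t_l)\big).\]
Here $\mathsf Q\vec y$ is a quantifier prefix, $\theta$ is quantifier-free, and all occurrences of $Q$ are shown.
With fresh variables $c_1,\dots,c_l,\vec v,c$, let $L$ be the context
\begin{multline*}
\mathsf Q\vec y\ \exists c_1\dots\exists c_l\ \Big(\theta(c_1=0,\dots,c_l=0)\ \wedge\\
\forall\vec v\forall c\,\big(\textstyle\bigvee_i(\vec v=\vec t_i\wedge c=c_i)\Imp
\forall\vec u\forall b\,(\vec u=\vec v\wedge b=c\Imp\Box)\big)\Big).
\end{multline*}
It has one hole, which is positive.
Put $Q'(\vec u,b)$ in the hole, where $Q'$ represents $Q$.
The second conjunct then says that $Q(\vec t_i)\Iff c_i=0$ for every $i$. Hence
\begin{equation}
\label{eq:represent}
L[Q'(\vec u,b)]\ \Iff\ \big(C(Q;\vec u)\Iff b=0\big).
\end{equation}

Let $x,z$ be variables not occurring in $L$, and put
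\[K^z\ =\ (x=z\wedge b\neq0)\ \vee\ (x<z\wedge L).\]
Apply Definition~\ref{def:iteration} to $K=K^{\num n}$ and $\sigma=[sx/x]$.
By Lemma~\ref{lem:sum}, the formulae $s^{n+1}x\neq\num n$ and $\neg(s^{n+1}x<\num n)$ are uniformly provable.
Hence so is $\neg R_1\sigma^{n+1}$.
Write $R$ for $R_{n+1}$. Lemma~\ref{lem:loop}, with $\tau$ the identity, gives uniform proofs in both calculi of
\begin{equation}
\label{eq:fix}
\forall x\forall\vec u\forall b\ \big(R(x,\vec u,b)\Iff K^{\num n}[R(sx,\vec u,b)]\big).
\end{equation}

Now reason in $\PA(P')$ for a new symbol $P'$.
Assume (\ref{eq:fix}) with $P'$ in place of $R$ and $z$ in place of $\num n$, and define $P(x,\vec u)$ as $P'(x,\vec u,0)$.
For $x\geq z$ the predicate $P(x,\cdot)$ is empty, and $P'(z,\cdot)$ represents $P(z,\cdot)$.
Suppose that $x<z$ and that $P'(sx,\cdot)$ represents $P(sx,\cdot)$. By (\ref{eq:represent}),
\[P'(x,\vec u,b)\ \Iff\ \big(C(P(sx,\cdot);\vec u)\Iff b=0\big).\]
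So $P(x,\vec u)\Iff C(P(sx,\cdot);\vec u)$, and $P'(x,\cdot)$ represents $P(x,\cdot)$.
By induction on $z-x$ we obtain $\Rec_C(z)$.

This is one fixed theorem of $\PA(P')$.
Transfer it to $R$ by Lemma~\ref{lem:transfer}, instantiate $z$ by $\num n$, and use (\ref{eq:fix}).
The result follows with $F_n=R[0/b]$.
\qed
\end{proof}

\subsection{Products of Numerals}

The recursion above stops after $n$ rounds.
We now build a recursion that would go on forever if a given product of numerals had the wrong value.
This is the only place where $\HD$ does not suffice for our argument.

\begin{lemma}
\label{lem:product}
The equations $\num{mn}=\num m\times\num n$, for all $m$ and $n$, are uniformly provable in $\HR$.
\end{lemma}
\begin{proof}
Let $J$ be the context
\[(\forall u\,\neg\Box)\ \vee\ \exists v\,\big(u=sv\wedge\forall u\,(u=v\Imp\Box)\big).\]
As an operation on sets, it maps the empty set to the set of all numbers, and shifts any other set up by one.
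We claim that $\PA(P)$ proves
\begin{equation}
\label{eq:descent}
\neg\,\forall x\forall u\ \big(P(x,u)\Iff J[P(sx,u)]\big).
\end{equation}
Assume the equivalence.
Every value of $J$ is nonempty, so every $P(x,\cdot)$ is nonempty.
Hence $P(x,u)\Iff\exists v\,(u=sv\wedge P(sx,v))$.
Induction on $u$ now gives $\forall u\forall x\,\neg P(x,u)$, a contradiction.

Let $W$ be the sentence $\num{mn}\neq\num m\times\num n$. Apply Definition~\ref{def:iteration} with
\[K=(y=\num m\times x\wedge W)\wedge J,\qquad\sigma=[sx/x,\ s^my/y],\]
and let $\tau=[\num m\times x/y]$.
The first conjunct of $R_1\sigma^n\tau$ is
\[s^{mn}(\num m\times x)=\num m\times s^nx\ \wedge\ W.\]
By Lemma~\ref{lem:sum}, this equation gives $\num{mn}+\num m\times x=\num m\times(\num n+x)$.
That contradicts $W$, by an instance of the fixed theorem
\[\forall p\forall q\forall r\forall x\ \big(p+q\times x=q\times(r+x)\Imp p=q\times r\big).\]
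So $\neg R_1\sigma^n\tau$ is uniformly provable.

Write $R_n$ as $R_n(x,y,u)$, and put $G(x,u)=R_n(x,\num m\times x,u)$.
Lemma~\ref{lem:loop} gives uniform proofs of
\[G(x,u)\ \Iff\ W\wedge J\big[R_n(sx,\ s^m(\num m\times x),\ u)\big].\]
By Lemma~\ref{lem:sum}, $s^m(\num m\times x)=\num m+\num m\times x=\num m\times sx$.
By the equality scheme, the formula in the holes is thus equivalent to $G(sx,u)$.
One more replacement gives uniform proofs of
\[W\ \Imp\ \forall x\forall u\ \big(G(x,u)\Iff J[G(sx,u)]\big).\]
Transferring (\ref{eq:descent}) to $G$ yields $\neg W$.
\qed
\end{proof}

\begin{corollary}
\label{cor:sigma}
For every $\Sigma_1$ formula $A(\vec x)$, the true numeral instances of $A$ are uniformly provable in $\HR$.
\end{corollary}
\begin{proof}
We use the Matiyasevich--Robinson--Davis--Putnam theorem in its formalized version \cite{GD82}:
every $\Sigma_1$ formula is equivalent in $\PA$ to an existentially quantified polynomial equation.
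After naming the subterms, we get $\PA\vdash A(\vec x)\Iff\exists\vec y\,B(\vec x,\vec y)$.
Here $B$ is a conjunction of equations of the forms $a=0$, $a=b$, $sa=b$, $a+b=c$ and $a\times b=c$, with $a,b,c$ variables.

For a true instance of $A$, choose numerals witnessing $\vec y$.
Each conjunct of $B$ becomes either an identity $t=t$ or an equation covered by Lemma~\ref{lem:sum} or~\ref{lem:product}.
We conclude with the fixed theorem $\forall\vec x\forall\vec y\,(B\Imp A)$.
\qed
\end{proof}

\section{Uniform Proofs of Reflection}
\label{sec:reflection}

We use a standard arithmetization of syntax \cite{HP93}, and write provably total functions as if they were terms.
An \emph{assignment} is a function with finite support from variable indices to numbers. Each assignment has a unique code.
We write $\alpha[i\mapsto b]$ for an updated assignment, and $\val(g,\alpha)$ for the value of the term $g$ under $\alpha$.
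The $\Sigma_1$ formula $\Prov(z,f)$ says that $f$ has an $\HH$-proof of height less than $z$.

Let $T(Q;f,\alpha)$ be the operator expressing that one of Tarski's clauses applies:
\begin{itemize}
\item $f$ is an equation $g=h$, and $\val(g,\alpha)=\val(h,\alpha)$;
\item $f$ is $\neg g$, and $\neg Q(g,\alpha)$;
\item $f$ is $g\Imp h$, and $Q(g,\alpha)\Imp Q(h,\alpha)$;
\item $f$ is the universal quantification of $g$ on the $i$-th variable, and $\forall b\,Q(g,\alpha[i\mapsto b])$.
\end{itemize}
We write $\Sat(f,\alpha)$ for $P(0,f,\alpha)$.

\begin{lemma}
\label{lem:sat}
$\PA(P)$ proves that $\Rec_T(z)$ implies the following.
\begin{enumerate}
\item $\Sat(f,\alpha)\Iff T(\Sat;f,\alpha)$, for every formula $f$ of height less than $z$ and every $\alpha$.
\item If $\Prov(z,f)$, then $\Sat(f,\alpha)$ for every $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reason in $\PA(P)$ and assume $\Rec_T(z)$.

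(1) We show by induction on $d$ that
\[P(x,f,\alpha)\Iff P(x',f,\alpha)\]
whenever $f$ has height at most $d$, $x+d<z$ and $x'+d<z$.
For an equation, both sides say that its two terms have the same value.
For a compound formula, the two sides are given by the same clause, applied to $P(sx,\cdot)$ and to $P(sx',\cdot)$.
These predicates agree on the immediate subformulae by the induction hypothesis.

If $f$ has height less than $z$, then $\Sat(f,\alpha)\Iff T(P(1,\cdot);f,\alpha)$.
An immediate subformula of $f$ has a height $d$ with $1+d<z$, so $P(1,\cdot)$ agrees with $\Sat$ on it.
This proves (1).

(2) Take a proof of height less than $z$.
By (1), Tarski's clauses hold for all its lines and their subformulae.
Induction on formulae of height less than $z$ gives the two usual facts:
satisfaction depends only on the values of the free variables,
and substituting a term for a variable amounts to updating the assignment by the value of that term.
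It follows that the logical, equality and arithmetic axioms hold under every assignment, and that both rules preserve this property.

Consider an induction axiom for a formula $g$ and the $i$-th variable.
Its satisfaction under $\alpha$ is equivalent to induction on $b$ for $\Sat(g,\alpha[i\mapsto b])$.
This is a single axiom of $\PA(P)$, with parameters $g$, $i$ and $\alpha$.
We conclude by induction on the position of a line in the proof.
\qed
\end{proof}

From now on, $F_n$ denotes the formula given by Lemma~\ref{lem:rec} for the operator $T$, and $\Sat_n$ denotes $\Sat^{F_n}$.
As usual, $\code{A(\dot x)}$ is the code of $A$ with the numeral of $x$ substituted.

\begin{theorem}[Reflection]
\label{thm:reflection}
For every formula $A(x)$, the sentences
\[\forall x\ \big(\Prov(\num n,\code{A(\dot x)})\Imp A(x)\big)\qquad(n\in\mathbb N)\]
are uniformly provable in both $\HD$ and $\HR$.
\end{theorem}
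\begin{proof}
Reason in $\PA(P)$, and assume $\Rec_T(z)$ and $\Prov(z,\code{A(\dot x)})$.
Then $A$ has height less than $z$, and $\code{A(\dot x)}$ is satisfied by Lemma~\ref{lem:sat}(2).
Applying Lemma~\ref{lem:sat}(1) to the finitely many subformulae of $A$ gives $A(x)$.
For the given $A$, this is one fixed theorem of $\PA(P)$.
Transfer it to $F_n$, instantiate $z$ by $\num n$, and use Lemma~\ref{lem:rec}.
\qed
\end{proof}

\begin{corollary}
\label{cor:kreisel}
There is a formula $D(x)$ whose numeral instances are uniformly provable in $\HD$ and in $\HR$,
but not in $\HH$, and such that $\PA\nvdash\forall xD(x)$.
In particular Kreisel's conjecture is false for $\HD$ and for $\HR$.
\end{corollary}
\begin{proof}
By the diagonal lemma, choose $D$ such that $\PA$ proves
\[\forall x\ \big(D(x)\Iff\neg\Prov(x,\code{D(\dot x)})\big).\]
Theorem~\ref{thm:reflection}, with $x$ instantiated by $\num n$, gives uniform proofs of $\neg D(\num n)\Imp D(\num n)$, hence of $D(\num n)$.
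So $D(\num n)$ is true, which means that it has no $\HH$-proof of height less than $n$.

An $\HH$-proof of $\forall xD(x)$ would give proofs of bounded height for all the $D(\num n)$. So there is none.
Uniform provability in $\HH$ would give the same, by Parikh's lemma (\cite{Par73}, see also \cite[Theorem~2.2]{Kra89}):
a formula of height $h$ with a $k$-line proof in $\HH$ has a proof whose height is bounded in terms of $h$ and $k$.
\qed
\end{proof}

\section{The Linear Bound}
\label{sec:linear}

Let $\phi$ be a theorem.
Corollary~\ref{cor:sigma} proves in a bounded number of lines that $\phi$ has a proof of height less than some $n$.
Lemma~\ref{lem:sat} then shows that $\Sat_n$ holds of $\phi$.
It remains to get back to $\phi$ itself, at a constant cost per symbol.

\subsection{Assignments as Terms}

We need to read and update a variable without visiting all the others.
Let $\pair{a,b}$ be the term $s((a+b)\times(a+b)+a)$.
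$\PA$ proves that this pairing is injective and that $\pair{a,b}>b$.
So every number $e$ determines an assignment $\asg(e)$ by the following recursion.
If $e=\pair{a,e'}$, then $\asg(e)(0)=a$ and $\asg(e)(i+1)=\asg(e')(i)$.
If $e$ is not a pair, then $\asg(e)$ is zero everywhere.

\begin{lemma}
\label{lem:env}
Let $y_0,\dots,y_{r-1},b$ be distinct variables that do not occur in the fixed formulae we use, and let
$E=\pair{y_0,\pair{y_1,\dots\pair{y_{r-1},0}\dots}}$.
There is an $\HH$-proof with $O(r)$ lines that contains, for every $i<r$, the formulae
\[\asg(E)(\num i)=y_i\qquad\text{and}\qquad\asg(E[b/y_i])=\asg(E)[\num i\mapsto b].\]
\end{lemma}
\begin{proof}
Let $\Link(i,e,w,e',w')$ say that $\asg(e)$ and $\asg(e')$ agree below $i$, and that for every $j$,
\[\asg(e)(i+j)=\asg(w)(j)\qquad\text{and}\qquad\asg(e')(i+j)=\asg(w')(j).\]
The following are fixed theorems of $\PA$:
\begin{align}
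&\Link(0,w,w,w',w'),\label{eq:l1}\\
&\Link(i,e,\pair{a,w},e',\pair{a,w'})\Imp\Link(si,e,w,e',w'),\label{eq:l2}\\
&\Link(i,e,\pair{a,w},e',\pair{a',w})\Imp\asg(e)(i)=a\wedge\asg(e')=\asg(e)[i\mapsto a'].\label{eq:l3}
\end{align}
Define terms by $E_0(w)=w$ and $E_{i+1}(w)=E_i(\pair{y_i,w})$, and let $\lambda_i$ be
\[\forall w\forall w'\ \Link(\num i,E_i(w),w,E_i(w'),w').\]
Then $\lambda_0$ follows from (\ref{eq:l1}).
To obtain $\lambda_{i+1}$, instantiate $\lambda_i$ by $\pair{y_i,w}$ and $\pair{y_i,w'}$, apply (\ref{eq:l2}), and generalize.
This takes a constant number of lines.

For each $i<r$ we have $E=E_i(\pair{y_i,t})$ and $E[b/y_i]=E_i(\pair{b,t})$ for some term $t$.
So one instance of $\lambda_i$ and one of (\ref{eq:l3}) give the two formulae.
\qed
\end{proof}

\subsection{Main Proof}

\begin{theorem}[Linear bound]
\label{thm:main}
There is a constant $c$ such that every theorem $\phi$ of $\PA$ has a proof in $\HR$ with at most $c\,\|\phi\|$ lines.
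\end{theorem}
\begin{proof}
Let $y_0,\dots,y_{r-1}$ be the variables of $\phi$, free or bound, so that $r\leq\|\phi\|$.
A permutation of the variables maps proofs to proofs.
We may thus assume that the $y_i$ occur neither in our fixed formulae nor in the $F_n$.
We code $y_i$ as the $i$-th variable, and write $\code\psi$ for the numeral of the resulting code of a term or formula $\psi$.
The formula coded by $\code\phi$ is a renaming of $\phi$, so it has an $\HH$-proof.
Choose $n$ greater than the height of this proof.

By Lemma~\ref{lem:rec} and Corollary~\ref{cor:sigma}, we prove $\Rec_T(\num n)^{F_n}$ and $\Prov(\num n,\code\phi)$ in a constant number of lines.
Let $E$ be the term of Lemma~\ref{lem:env}.
Transferring Lemma~\ref{lem:sat}(2) to $F_n$ gives, again at constant cost,
\begin{equation}
\label{eq:true}
\Sat_n(\code\phi,\asg(E)).
\end{equation}

Next we write down the proof of Lemma~\ref{lem:env}. We then derive, from the leaves of $\phi$ upwards,
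\begin{equation}
\label{eq:tarski}
\val(\code t,\asg(E))=t\qquad\text{and}\qquad\Sat_n(\code\psi,\asg(E))\Iff\psi
\end{equation}
for the subterms $t$ and subformulae $\psi$ of $\phi$. Maximal numerals are treated as leaves.

Each step uses one of finitely many fixed theorems: a clause for $\val$, or a clause of Lemma~\ref{lem:sat}(1) transferred to $F_n$.
The side condition of such a theorem is a $\Sigma_1$ statement about codes,
for instance ``$f$ is the negation of $g$ and has height less than $z$''.
We only need true numeral instances of these finitely many conditions.
Corollary~\ref{cor:sigma} supplies each of them at constant cost.
The cases are as follows.
\begin{itemize}
\item If $t$ is a numeral, use the theorem ``if $f$ is the numeral of $a$, then $\val(f,\alpha)=a$''.
\item If $t$ is $y_i$, use the clause for variables and the first formula of Lemma~\ref{lem:env}.
\item If $t$ is compound, or $\psi$ is an equation, use the corresponding clause and the equations already derived for the immediate subterms.
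\item If $\psi$ is a negation or an implication, use the corresponding clause and a fixed propositional inference.
\item If $\psi$ is $\forall y_i\chi$, derive
\begin{align*}
\Sat_n(\code\psi,\asg(E))
&\Iff\forall b\ \Sat_n(\code\chi,\asg(E)[\num i\mapsto b])\\
&\Iff\forall b\ \Sat_n(\code\chi,\asg(E[b/y_i]))\\
&\Iff\forall y_i\ \Sat_n(\code\chi,\asg(E))\\
&\Iff\forall y_i\,\chi.
\end{align*}
The four steps use, in order, the clause for $\forall$, the second formula of Lemma~\ref{lem:env}, a renaming, and (\ref{eq:tarski}) for $\chi$.
\end{itemize}
Every case takes a constant number of lines, and there are at most $\|\phi\|$ cases to treat.
Finally $\phi$ follows from (\ref{eq:true}) and (\ref{eq:tarski}).
\qed
\end{proof}

\begin{corollary}
\label{cor:instances}
For every formula $A(\vec x)$, all the numeral instances of $A$ that are provable in $\PA$ are uniformly provable in $\HR$.
\end{corollary}
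\begin{proof}
Each of them has size at most $\|A\|$.
\qed
\end{proof}

Hence no theory, however strong, gives an unbounded speed-up over $\HR$ on the $\PA$-provable instances of one formula.
By Corollary~\ref{cor:kreisel}, both Theorem~\ref{thm:main} and Corollary~\ref{cor:instances} are false for $\HH$.

\begin{corollary}
There is $k$ such that $\PA$ proves: ``$\PA$ is consistent iff $\bot$ has no proof in $\HR$ with at most $k$ lines''.
In particular $\PA$ does not prove the consistency of $k$-line proofs in $\HR$.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{thm:main} transforms one proof into another.
It uses finitely many fixed proofs, induction on syntax, and Diophantine witnesses for finitely many $\Sigma_1$ formulae.
The existence of these witnesses is provable in $\PA$, by the equivalences used in Corollary~\ref{cor:sigma}.
So the argument can be carried out in $\PA$, and we take $k=c\,\|\bot\|$.
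The other direction is the admissibility of replacement, which is also provable in $\PA$.
The last claim follows from the second incompleteness theorem.
\qed
\end{proof}

Theorem~\ref{thm:main} is optimal up to the value of $c$.

\begin{proposition}
Every proof in $\HR$ of $y_1=y_1\wedge\dots\wedge y_r=y_r$, where the $y_i$ are distinct variables, has at least $r/3$ lines.
\end{proposition}
\begin{proof}
Fix a justification for each line. Say that a variable is \emph{used} by a line in the following cases:
\begin{itemize}
\item it is the variable $x$, or is itself the term $t$, in an axiom $\forall xA\Imp A[t/x]$;
\item it is one of $x,y,z$ in an instance of the equality scheme;
\item it is the variable of an induction axiom;
\item it occurs in an axiom $x=x$ or in one of the six arithmetic axioms.
\end{itemize}
A line uses at most three variables. So in a proof with fewer than $r/3$ lines, some $y_i$ is never used.

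Replace every occurrence of the atom $y_i=y_i$ by $\bot$.
This commutes with each substitution $[t/x]$ in which neither $x$ nor $t$ is $y_i$.
It also commutes with filling holes, and it preserves all side conditions.
We thus obtain a proof of a conjunction that has $\bot$ as a conjunct. This contradicts soundness.
\qed
\end{proof}

\subsection{Extensions}

An \emph{axiom scheme} is given by a sentence $\Sigma(Q)$ with one extra predicate symbol.
Its instances are obtained by substituting formulae, with parameters, for $Q$.
Transfinite induction along a definable ordering is an example.

\begin{theorem}
Theorem~\ref{thm:main} holds for every extension of $\PA$ by finitely many axioms and axiom schemes, these being added to the calculi.
\end{theorem}
\begin{proof}
Extend the new schemes to formulae containing $P$. Lemma~\ref{lem:transfer} keeps its proof.
The only other change is in Lemma~\ref{lem:sat}(2), where the new axioms must be shown to be satisfied.

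Take an instance of $\Sigma(Q)$ of height less than $z$, obtained from a formula $g$ whose distinguished variables have indices $\vec\imath$.
Apply Tarski's clauses to the logical symbols of $\Sigma$, and then the substitution property.
This shows that the instance is satisfied under $\alpha$ iff $\Sigma$ holds of the predicate $\vec b\mapsto\Sat(g,\alpha[\vec\imath\mapsto\vec b])$.
The latter is one instance of the extended scheme. A single axiom is the case where $Q$ does not occur.
\qed
\end{proof}

\begin{theorem}
If $\Iff$ is a primitive connective, then Theorem~\ref{thm:main} holds with replacement restricted to contexts with one hole.
\end{theorem}
\begin{proof}
Add a clause for $\Iff$ to $T$, and the corresponding case to the proof of Theorem~\ref{thm:main}.
The only contexts with several holes that we used come from $J$, in Lemma~\ref{lem:product}.
Let $L$ be the context built in the proof of Lemma~\ref{lem:rec} for the operator $J[Q(u)]$.
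The formula $Q(u)\Iff b=0$ represents $Q$.
By (\ref{eq:represent}), the context
\[\exists b\,\big(b=0\wedge L[\Box\Iff b=0]\big)\]
therefore defines the same operator as $J$.
It has one hole, so its nested iterations have one hole too. We use it in place of $J$.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

With the replacement rule, the number of lines needed for a theorem of arithmetic is at most linear in its statement.
Uniform provability of the instances of a formula is then the same as their provability.
A common shape of proofs thus gives no reason to expect a general proof once rules act at unbounded depth.
This does not affect the procedure of \cite{ACP10}, whose looping rule is justified by a descent on the parameter.

The idea of reading one long expression in two ways is old.
For terms it underlies Lemma~\ref{lem:sum} and the trick of Yukami \cite{Yuk84}, who used the equality scheme to perform many rewritings at once.
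Baaz and Zach \cite{BZ94} carried the trick over to formulae, and obtained short proofs of propositional tautologies from the scheme of equivalence.
Lemma~\ref{lem:loop} belongs to this line of work.
It applies the idea under quantifiers, to formulae that are equal up to a shift in a sense close to that of \cite{ACP10}.
Its purpose is to solve a recursion equation, which induction can then exploit.

The closest earlier result is due to Hrube\v s \cite{Hru07}.
He refutes Kreisel's conjecture for arithmetic with subtraction and for related theories.
The passage from uniform proofs of products to uniform proofs of $\Sigma_1$ sentences, used in Corollary~\ref{cor:sigma}, is the known route to such counterexamples.
Those calculi are shallow, so Parikh's lemma applies to them, and the analogues of Theorems~\ref{thm:reflection} and~\ref{thm:main} fail.
The new ingredient here is a satisfaction predicate for formulae of height less than $n$ whose properties are proved in a number of lines independent of $n$.
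Pudl\'ak \cite{Pud86} gave such predicates with proofs of polynomial size.
The reduction to one occurrence of a predicate in Lemma~\ref{lem:rec} adapts the abbreviation technique described in \cite{FR79}.

On the positive side, the conjecture is known in several settings besides Parikh's.
It holds when multiplication is a relation \cite{Miy80},
for finitely axiomatized theories \cite{KP88},
for the existential least number principle \cite{BP93},
for restricted forms of universal instantiation \cite{Far92},
and for $\PA$ based on the least number principle with finitely many equality axioms \cite{Hru09}.
Further variants are studied in \cite{SK21}.

Two questions are left open.
The first is whether Theorem~\ref{thm:main} holds for $\HD$.
By the proof above, this is equivalent to the uniform provability of products of numerals in $\HD$.
The second is Kreisel's conjecture for $\HH$ itself.
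Our method cannot decide it, because it relies on formulae of unbounded height.

\end{document}
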